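\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\X}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sM}{\mathsf M}
\newcommand{\Sob}[1]{\mathcal W^{#1,2}}
\newcommand{\sn}[2]{\|#1\|_{(#2)}}
\newcommand{\CFD}{\mathtt{CFD}}
\newcommand{\htau}{\widehat\tau_{\CFD}}
\newcommand{\Veff}{V_{\mathrm{eff}}}

\title{\bf Distributional Balancing without a Stability Assumption: Limit Theory and a Sharp Threshold for Efficiency}
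\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distributional balancing estimates a causal effect with nonnegative weights that minimize a distance between covariate distributions, plus a ridge penalty with parameter $\lambda$. For small $\lambda$, existing guarantees assume that the fitted weights are stable, and they give no limit distribution. We remove this assumption for characteristic function distances whose density has a tail of order $\|t\|^{-2s}$, including the energy distance and the Mat\'ern kernels. For $d$-dimensional covariates with a bounded density (and a lower regularity condition if $s\ge d$), we prove $\sqrt n$-consistency and asymptotic normality over the whole range $0\le\lambda=O(n^{-1})$. The estimator is semiparametrically efficient if and only if $\lambda n^{1/2+s/d}\to\infty$. In particular, unpenalized energy balancing is asymptotically normal but inefficient. For small $\lambda$, the outcome regression needs only $d/2$ derivatives, whatever the value of $s$, and the propensity score needs none. We also prove efficiency for general kernels and covariate distributions when $\lambda$ is not too small. Counterexamples show that the result for the whole range extends neither to all kernels nor to all covariate distributions.
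\end{abstract}

\section{Introduction}

Weighting removes confounding in an observational study by making each treatment group resemble the full sample. Distributional balancing does so without a propensity score model: the weights minimize a distance between weighted and unweighted empirical distributions of the covariates. \citet{HM} proposed the energy distance for this purpose. \citet{SCP} placed it, together with translation-invariant maximum mean discrepancies, in the family of characteristic function distances (CFDs), which is indexed by a density $\omega$.

The main theorem of \citet{SCP} asserts that the resulting estimator of the average treatment effect (ATE) is $\sqrt n$-consistent. Besides standard conditions, it assumes that the outcome regressions lie in the native space of $\omega$, that the ridge parameter satisfies $\lambda=o(n^{-1})$, and that no fitted weight exceeds $Cn^{1/3}$. The last condition, also used by \citet{HM}, concerns the output of the algorithm and not the distribution of the data. Moreover, a rate alone does not justify confidence intervals, since subsampling also requires a limit distribution. Such a limit is known for signed kernel weights with a much larger penalty \citep{HMZ}; see Section~\ref{sec-review}. To our knowledge, none is available for nonnegative weights with little or no penalty, which is how these methods were proposed.

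This paper develops that theory. Our contributions are as follows.
\begin{itemize}
\item[1.] For $\omega$ with a tail of order $\|t\|^{-2s}$, we prove that the sum of squared weights is $O(n)$ in expectation for every $\lambda\ge0$. We deduce $\sqrt n$-consistency with no assumption on the weights. The smoothness required of the outcome regression drops from $s$ to $d/2$ when $\lambda$ is small (Theorem~\ref{thm-main}(i)).
\item[2.] We prove a central limit theorem with a deterministic variance, including at $\lambda=0$. The variance equals the efficiency bound exactly when $\lambda n^{1/2+s/d}\to\infty$ (Theorem~\ref{thm-main}(ii)--(iii)). Wald and subsampling intervals are valid on both sides of this threshold.
\item[3.] For arbitrary $\omega$ and arbitrary compactly supported covariates, we prove efficiency over a range of $\lambda$ that extends below $n^{-1}$ (Theorem~\ref{thm-general}).
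\item[4.] We show that no result can cover all $\omega$, all covariate distributions and all $\lambda=o(n^{-1})$ at once (Theorem~\ref{thm-counter}). With the Gaussian kernel, $\sqrt n$-consistency can fail even when the weights eventually obey the $n^{1/3}$ bound.
\end{itemize}
Section~\ref{sec-IV} treats instrumental variables. The proofs are in the Appendix.

\section{Setup \& Review}
\subsection{Setup}

We observe i.i.d.\ copies $(Y_i,Z_i,X_i)$, $i\le n$, of an outcome $Y\in\R$, a treatment $Z\in\{0,1\}$ and covariates $X\in\R^d$. Let $F$ be the law of $X$, with support $\X$, and let $F_n$ be the empirical law. Put $I_z=\{i:Z_i=z\}$ and $n_z=|I_z|$, and define
\[
e_z(x)=\Pr(Z=z\mid X=x),\quad \mu_z(x)=\E(Y\mid Z=z,X=x),\quad \sigma_z^2(x)=\mathrm{Var}(Y\mid Z=z,X=x).
\]
We write $\varepsilon_i=Y_i-\mu_{Z_i}(X_i)$ and $\gamma_i=1/e_{Z_i}(X_i)$. For a measure $\eta$, we write $\eta(g)=\int g\,d\eta$ and $\widehat\eta(t)=\int e^{-\sqrt{-1}t^\top x}d\eta(x)$. The Sobolev space of real order $\beta$ on $\R^d$ is $\Sob\beta$, with norm $\sn{g}{\beta}^2=(2\pi)^{-d}\int|\widehat g(t)|^2(1+\|t\|^2)^\beta dt$. Positive constants $c,C$ may change between occurrences.

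\begin{assumption}[Causal Assumptions]\label{as-causal}
The potential outcomes satisfy $Y=Y(Z)$, each $Y(z)$ is independent of $Z$ given $X$, and $e_0,e_1\ge c$.
\end{assumption}

\begin{assumption}[Boundedness]\label{as-bounded}
The set $\X$ is compact, and $\sigma_0^2,\sigma_1^2$ are bounded.
\end{assumption}

The ATE is then $\tau=\E\{Y(1)-Y(0)\}=F(\mu_1-\mu_0)$. We call an estimator $\widehat\tau$ \emph{efficient} if
\begin{equation}\label{eq-eff}
\sqrt n(\widehat\tau-\tau)=\frac1{\sqrt n}\sum_{i=1}^n\{(2Z_i-1)\gamma_i\varepsilon_i+\mu_1(X_i)-\mu_0(X_i)-\tau\}+o_P(1).
\end{equation}
The variance $\Veff$ of the summand is the semiparametric bound of \citet{Hahn}.

\subsection{Review: Kernel Weighting Estimators}\label{sec-review}

\citet{WC} and \citet{Kallus} obtained $\sqrt n$-rates for penalized kernel balancing. The closest limit theorem is that of \citet{HMZ}, which builds on \citet{HW}. It concerns signed weights, for which the estimator is an average of kernel ridge predictions. In our scaling, it gives efficiency when $\lambda\asymp n^{-1}$ under slightly more than native-space smoothness, and it also allows $n\lambda\to0$ sufficiently slowly. Those authors observe that a smaller penalty would still permit inference if the weights were not too extreme. \citet{TZ} study general linear functionals of kernel ridge regression. The ridge representation is lost under the constraint $w\ge0$.

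Our dichotomy has an analogue for matching, which is inefficient with a fixed number of matches \citep{AI} and efficient, after bias correction, with a growing number \citep{LDH}.

We also draw on numerical integration. \citet{KS} showed that random points are rate-optimal in Sobolev spaces when signed weights are allowed. For positive weights, duality arguments go back to \citet{MNW}. \citet{NSU} obtain the rate $(n/\log n)^{-s/d}$ on suitably drawn random points, and \citet{Hayakawa} gives spectral bounds through random convex hulls. Our problem has an empirical target and tolerates no logarithmic loss. Proposition~\ref{prop-comp} supplies the bound we need.

\section{Method: Distributional Balancing}
\subsection{Characteristic Function Distance (CFD)}

For compactly supported signed measures of total mass zero, let $\langle\eta,\eta'\rangle_\omega=\int\widehat\eta\,\overline{\widehat{\eta'}}\,\omega\,dt$, with norm $\|\cdot\|_\omega$. The CFD is $\CFD_\omega(P,Q)=\|P-Q\|_\omega$.

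\begin{assumption}[Density]\label{as-omega}
The function $\omega$ is nonnegative, the measure $\omega(t)dt$ has support $\R^d$, and $\int\min(1,\|t\|^2)\,\omega(t)dt<\infty$.
\end{assumption}

Symmetrizing $\omega$ does not change the CFD, so we take $\omega$ to be even. Let $\mathcal H_\omega$ consist of the functions $x\mapsto c_0+\mathrm{Re}\int(e^{\sqrt{-1}t^\top x}-1)g(t)\omega(t)dt$ with $c_0\in\R$ and $g\in L_2(\omega)$. For integrable $\omega$, this is the reproducing kernel Hilbert space of $\omega$ with the constants adjoined.

\subsection{CFD-based Balancing Weights}

Let $F_{w,z}=n_z^{-1}\sum_{i\in I_z}w_i\delta_{X_i}$. The weights of \citet{SCP} minimize
\begin{equation}\label{eq-obj}
\CFD^2_\omega(F_{w,1},F_n)+\CFD^2_\omega(F_{w,0},F_n)+\theta\,\CFD_\omega^2(F_{w,1},F_{w,0})+\lambda^2\|w\|_2^2
\end{equation}
subject to $w\ge0$ and $\sum_{i\in I_z}w_i=n_z$ for $z\in\{0,1\}$. Here $\theta=0$ gives two-way balancing and $\theta=1$ gives three-way balancing; our theorems cover both. The parameter $\lambda=\lambda_n\ge0$ is deterministic. In terms of the rescaled minimizer $m_i=nw_i/n_{Z_i}$, the estimator is
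\[
\htau=\frac1n\sum_{i=1}^n(2Z_i-1)m_iY_i .
\]
If a group is empty, we set $w=m=0$.

\subsection{Examples}

Our sharpest results concern the following class.

\begin{assumption}[Polynomial Tail]\label{as-tail}
For some $s>d/2$ and $a\in(0,\infty)$, we have $\omega(t)\ge c(1+\|t\|^2)^{-s}$ for all $t$, and $\|t\|^{2s}\omega(t)\to a$ as $\|t\|\to\infty$.
\end{assumption}

\begin{example}[Energy Distance]
The density $\omega(t)\propto\|t\|^{-d-1}$ satisfies Assumptions~\ref{as-omega} and~\ref{as-tail} with $s=(d+1)/2$. Note that $s<d$ whenever $d\ge2$.
\end{example}

\begin{example}[Mat\'ern Kernels]
The density $\omega(t)\propto(1+b^2\|t\|^2)^{-s}$ satisfies both assumptions for every fixed bandwidth $b>0$ and every $s>d/2$.
\end{example}

\begin{example}[Gaussian and Separable Densities]
Gaussian densities, and products of two or more Student densities, satisfy Assumption~\ref{as-omega} but not Assumption~\ref{as-tail}. They are covered by Theorem~\ref{thm-general}.
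\end{example}

\section{Theory}
\subsection{Limit Distribution of the Weighting Estimator}

Call $F$ \emph{regular} if it has a bounded density and gives mass at least $cr^d$ to every ball of radius $r\le1$ centered in $\X$. An example is a density bounded above and below on a convex body.

\begin{assumption}[Covariate Distribution]\label{as-design}
$F$ has a bounded Lebesgue density $f$. If $s\ge d$, then $F$ is also regular.
\end{assumption}

For the energy distance with $d\ge2$, no lower bound on $f$ and no condition on the boundary of $\X$ are required.

\begin{assumption}[Smoothness and Regularization]\label{as-mu}
For some $\beta\in[d/2,s]$, both $\mu_0$ and $\mu_1$ are restrictions of functions in $\Sob\beta$, and $0\le\lambda\le Cn^{-1/2-s/(2\beta)}$.
\end{assumption}

At $\beta=s$, this is native-space smoothness with any $\lambda=O(n^{-1})$. A smaller penalty permits rougher regressions, down to $\beta=d/2$, where they need not be continuous. The quantity that governs the limit is
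\[
\kappa_n=\lambda^2n^{1+2s/d}.
\]

\begin{theorem}\label{thm-main}
Suppose that Assumptions~\ref{as-causal}--\ref{as-mu} hold.
\begin{itemize}
\item[(i)] $\E\|w\|_2^2=O(n)$ and $[\E\{(\htau-\tau)^2\}]^{1/2}=O(n^{-1/2})$.
\item[(ii)] If $\kappa_n\to\kappa\in[0,\infty]$, then
\[
\sqrt n(\htau-\tau)\longrightarrow N(0,\Veff+\Gamma_\kappa)\quad\text{in distribution}.
\]
The constant $\Gamma_\kappa\in[0,\infty)$ depends on the sequence $(\lambda_n)$ only through $\kappa$.
\item[(iii)] If $\kappa=\infty$, then $\Gamma_\kappa=0$ and $\htau$ is efficient. If $\kappa<\infty$, then $\Gamma_\kappa>0$ unless $\sigma_0^2=\sigma_1^2=0$ $F$-almost everywhere.
\end{itemize}
\end{theorem}

For the energy distance, the threshold is $\lambda\asymp n^{-1-1/(2d)}$. The choices $\lambda=0$ of \citet{HM} and $\lambda=n^{-2}$ of \citet{SCP} both give $\kappa=0$. The choice $\lambda=n^{-1}$ is efficient when $\beta=s$.

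\begin{remark}[Mechanism]
The best attainable CFD is at most of order $n^{-s/d}$. Nonnegative weights cannot cancel one another, so this much balance already prevents them from concentrating. However, inverse probability weights leave Poisson fluctuations of a larger order, and removing these forces the fitted weights to differ from $\gamma_i$. The excess $\Gamma_\kappa$ is the limit of $n^{-1}\sum_i(m_i-\gamma_i)^2\sigma_{Z_i}^2(X_i)$.
\end{remark}

\begin{remark}[The exponent $d/2$]
\citet{Robins} showed that the minimax rate for a mean with outcomes missing at random is slower than $n^{-1/2}$ when the H\"older exponents of the regression and the inverse propensity score sum to less than $d/2$. We assume no smoothness of the propensity score. In this minimax sense, no estimator can lower the exponent $d/2$.
\end{remark}

\begin{remark}[An explicit variance]
Take the energy distance with $d=1$ and $\theta=\lambda=0$. The CFD is then proportional to the $L_2$ distance between distribution functions. Hence each unit outside $I_z$ divides its mass between its two neighbors in $I_z$ by linear interpolation. In the local Poisson limit, a gap contains a geometric number of uniform points, with mean $q=(1-e_z)/e_z$. Each of the two gaps next to $X_i$ contributes $q/3+q^2/4$ to the variance of $m_i$, so
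\[
\Gamma_0=\sum_z\E\Big[\sigma_z^2(X)\,\frac{\{1-e_z(X)\}\{3+e_z(X)\}}{6e_z(X)}\Big].
\]
When $e_z\equiv1/2$, the noise part of the variance is inflated by the factor $31/24$.
\end{remark}

\subsection{General Densities and Covariates}

With enough regularization, Assumptions~\ref{as-tail} and~\ref{as-design} are unnecessary. In particular, the covariates may be discrete or mixed.

\begin{theorem}\label{thm-general}
Suppose that Assumptions~\ref{as-causal}--\ref{as-omega} hold, $\mu_0,\mu_1\in\mathcal H_\omega$, and $\lambda=O(n^{-1})$. Then $\htau$ is efficient in each of the following cases.
\begin{itemize}
\item[(i)] $\lambda\ge\underline\lambda_n$, for a positive sequence $\underline\lambda_n=o(n^{-1})$ determined by $\omega$ and the law of $(Z,X)$.
\item[(ii)] For some $s>d/2$, we have $\omega(t)=O(\|t\|^{-2s})$ at infinity and $\lambda n^{1/2+s/d}\to\infty$, and either $s<d$ or $F$ is regular.
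\end{itemize}
\end{theorem}

Part (i) is the analogue, for constrained weights, of the theorem of \citet{HMZ}. The range in part (ii) is sharp by Theorem~\ref{thm-main}(iii). For the Gaussian kernel, it contains $\lambda=n^{-q}$ for every $q\ge1$ when $F$ is regular, and for $1\le q<3/2$ when $F$ is arbitrary.

One would like $\sqrt n$-consistency for every $\omega$, every $F$ and every $\lambda=o(n^{-1})$. This is false, even without confounding.

\begin{theorem}\label{thm-counter}
Let $\lambda=0$, and let $X$, $Z\sim\mathrm{Ber}(1/2)$ and $Y(0)=Y(1)\sim N(0,1)$ be independent.
\begin{itemize}
\item[(i)] Let $d=1$ and let $\omega$ be the standard Gaussian density. Let $X=\cos\Theta$, where $\Theta$ has density proportional to $\sin^b\vartheta$ on $[0,\pi]$ and $0<b\le1$. With probability tending to one,
\[
\mathrm{Var}\{\htau\mid(Z_i,X_i)_{i\le n}\}\ge n^{-1/(1+b)}/(3\log^2n).
\]
Hence $\sqrt n|\htau-\tau|\to\infty$ in probability. If $b=1/9$, then in addition, almost surely, $\|w\|_\infty\le Cn^{1/4}$ for all large $n$.
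\item[(ii)] Let Assumptions~\ref{as-omega} and~\ref{as-tail} hold with $s>d/2+1$. There is a discrete, compactly supported $F$ for which $\htau$ is inconsistent, whichever minimizer of \eqref{eq-obj} is used.
\end{itemize}
\end{theorem}

At $b=1$, the covariate is uniform on $[-1,1]$. Thus neither Assumption~\ref{as-tail} nor Assumption~\ref{as-design} can simply be deleted from Theorem~\ref{thm-main}.

\begin{remark}[The stability assumption]
The case $b=1/9$ contradicts Theorem~4.1 of \citet{SCP} if their condition $\|w\|_\infty\le Cn^{1/3}$ is meant to hold almost surely for large $n$, or with probability tending to one. If it is meant to hold with probability one at each $n$, it is not satisfied by any nondegenerate $F$. Indeed, with positive probability the sample forms two tight clusters of comparable size, one well mixed and the other containing a single treated unit. That unit receives a weight of order $n$ when $\lambda=o(n^{-1})$.
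\end{remark}

\subsection{Inference}

Let $\widehat\mu_z$ be any estimators such that $\max_i|\widehat\mu_z(X_i)-\mu_z(X_i)|=O_P(1)$ and $F_n\{(\widehat\mu_z-\mu_z)^2\}=o_P(1)$. No rate or sample splitting is required. Put
\[
\widehat V=\frac1n\sum_{i=1}^n\big[m_i^2\{Y_i-\widehat\mu_{Z_i}(X_i)\}^2+\{\widehat\mu_1(X_i)-\widehat\mu_0(X_i)-\htau\}^2\big].
\]

\begin{corollary}\label{cor-inf}
In the setting of Theorem~\ref{thm-main}(ii) or Theorem~\ref{thm-general}, suppose that the limiting variance $V$ is positive. Then $\widehat V\to V$ in probability, so Wald intervals have asymptotically exact coverage. So do subsampling intervals with subsample size $k\to\infty$, $k/n\to0$, when the subsamples use the penalty $\lambda_k$.
\end{corollary}

\section{Extension to an Instrumental Variable Setting}\label{sec-IV}

Now let $Z$ be an instrument and $A\in\{0,1\}$ the treatment received. Write $\htau[U]$ for the estimator with outcome $U$, and $\tau[U]=\E\{\E(U\mid Z=1,X)-\E(U\mid Z=0,X)\}$. Under the assumptions of \citet{AIR}, imposed conditionally on $X$, we have $\tau[A]>0$, and the local average treatment effect is $\tau_{\rm LATE}=\tau[Y]/\tau[A]$.

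\begin{corollary}\label{cor-late}
Suppose that the conditions of Theorem~\ref{thm-main}(ii) hold for both outcomes $Y$ and $A$, and that $\tau[A]>0$. Then $\sqrt n(\htau[Y]/\htau[A]-\tau_{\rm LATE})$ converges in distribution to $N(0,(\Veff+\Gamma_\kappa)/\tau[A]^2)$, where $\Veff$ and $\Gamma_\kappa$ are computed for the outcome $Y-\tau_{\rm LATE}A$.
\end{corollary}

\section{Discussion}

For polynomial-tail CFDs, the stability of the weights follows from the optimization itself, and the size of $\lambda$ relative to $n^{-1/2-s/d}$ decides efficiency. In practice, our results favor a penalty of order $n^{-1}$ when the regressions are believed to lie in the native space. A smaller penalty protects against rougher regressions, and costs efficiency only once it reaches the threshold.

Several questions remain. We have not determined the behavior at $\lambda=0$ of separable kernels, or of the energy distance with discrete covariates. We do not know whether the lower bound in Assumption~\ref{as-design} is needed when $s\ge d$. We have no closed form for $\Gamma_\kappa$ in general, and we have not studied the bootstrap or data-dependent bandwidths.

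\appendix
\section{Proofs}
\subsection{Preliminaries}

The event that a group is empty has exponentially small probability. We work on its complement throughout. Put $h=n^{-1/d}$, $\nu=s-d/2$ and $\pi_z=n_z/n$, so that $n\lambda^2=\kappa_nh^{2s}$. For $v\in\R^n$, let $|v|_n^2=n^{-1}\sum v_i^2$ and $|v|_*^2=n^{-1}\sum\pi_{Z_i}^2v_i^2$. The symbol $\|\cdot\|_{L^4}$ denotes the $L^4$ norm of a random variable.

A vector $m$ is \emph{feasible} if $m\ge0$ and $\sum_{I_z}m_i=n$ for both $z$. It defines
\[
\eta_z=\frac1n\sum_i\{m_i\I(i\in I_z)-1\}\delta_{X_i},\quad
\cE(m)=\sum_{z,z'}\sM_{zz'}\langle\eta_z,\eta_{z'}\rangle_\omega,\quad
\sM=\begin{pmatrix}1+\theta&-\theta\\-\theta&1+\theta\end{pmatrix}.
\]
The eigenvalues of $\sM$ lie in $[1,3]$, and \eqref{eq-obj} equals $\cE(m)+n\lambda^2|m|_*^2$. From now on $m$ is the minimizer, and a star marks other feasible weights and their measures. We have
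\begin{equation}\label{eq-dec}
\htau-\tau=\eta_1(\mu_1)-\eta_0(\mu_0)+(F_n-F)(\mu_1-\mu_0)+\frac1n\sum_i(2Z_i-1)m_i\varepsilon_i .
\end{equation}
Let $\mathcal K\eta(x)=\int(e^{\sqrt{-1}t^\top x}-1)\widehat\eta(t)\omega(t)dt$, so that $\eta'(\mathcal K\eta)=\langle\eta,\eta'\rangle_\omega$. The Karush--Kuhn--Tucker conditions provide constants $c_z$ such that $u_z=\sum_{z'}\sM_{zz'}\mathcal K\eta_{z'}-c_z$ satisfies
\begin{equation}\label{eq-kkt}
u_z(X_i)+n\lambda^2\pi_z^2m_i\ge0\quad(i\in I_z),\qquad\text{with equality if }m_i>0.
\end{equation}

We use four standard facts. Let $\cP$ be the polynomials of degree less than $s$, let $|g|_{s,B}$ be the Sobolev--Slobodeckij seminorm of order $s$ on $B$, and put $\Lambda=(1-\Delta)^s$ and $\cL=(-\Delta)^s$.
\begin{itemize}
\item[(S1)] For a ball or cube $B$ of diameter $\ell$, $\inf_{P\in\cP}\sup_B|g-P|\le C\ell^\nu|g|_{s,B}$ \citep[Sobolev embedding and][]{DS}. For sets $B$ with bounded overlap, $\sum_B|g|_{s,B}^2\le C\sn gs^2$.
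\item[(S2)] For $\chi\in C_c^\infty$ and all real $t$, the operators $\cL-\Lambda$ and $\chi\Lambda-\Lambda\chi$ are bounded from $\Sob t$ to $\Sob{t-2s+1}$. Also, $\int\sn{\chi\,g(\cdot+y)}{-s}^2dy\le C\sn g{-s}^2$.
\item[(S3)] For $\phi\in C_c^\infty$ and $r\le1$, $\sn{\sum_ja_j\phi((\cdot-x_j)/r)}s^2\le Cr^{d-2s}\sum_ja_j^2$ if the supports have bounded overlap.
\item[(S4)] If $\eta$ has mass zero and is supported in $\X$, then $|\widehat\eta(t)|\le C_T\|t\|\sn\eta{-s}$ for $\|t\|\le T$, by testing against a cutoff times $e^{-\sqrt{-1}t^\top x}-1$. Hence $\|\eta\|_\omega\le C\sn\eta{-s}$ if $\omega=O(\|t\|^{-2s})$ at infinity. Under Assumption~\ref{as-tail}, the two norms are equivalent.
\end{itemize}

The next two lemmas use only Assumptions~\ref{as-causal}--\ref{as-omega}. The second follows the comparison strategy of \citet{HW}.

\begin{lemma}\label{lem-weak}
If $|m|_n=O_P(1)$ and $\cE(m)=o_P(1)$, then $n^{-1}\sum_{I_z}(m_i-\gamma_i)g(X_i)=o_P(1)$ for every bounded measurable $g$.
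\end{lemma}
\begin{proof}
By the law of large numbers, it suffices to show $\eta_z(g)=o_P(1)$. This holds for $g\in\mathcal H_\omega$ by Cauchy--Schwarz. If $g$ is orthogonal to $\mathcal H_\omega$ in $L_2(F)$, then the continuous function $\widehat{gF}$ vanishes on the support of $\omega$, so $g=0$. Thus $\mathcal H_\omega$ is dense. The bound $|\eta_z(g)|\le(1+|m|_n)F_n(g^2)^{1/2}$ completes the proof.
\end{proof}

\begin{lemma}\label{lem-oracle}
Let $0<\lambda=O(n^{-1})$. If there are feasible $m^*$ with $|m^*-\gamma|_n=o_P(1)$ and $\cE(m^*)=o_P(n\lambda^2)$, then $|m-\gamma|_n=o_P(1)$ and $\cE(m)=o_P(n^{-1})$.
\end{lemma}
\begin{proof}
Optimality gives $\cE(m)/(n\lambda^2)+|m|_*^2\le|\gamma|_*^2+o_P(1)$. So Lemma~\ref{lem-weak} applies. With $g=1/e_z$, it gives $|m|_*^2=|\gamma|_*^2+|m-\gamma|_*^2+o_P(1)$. Hence $\cE(m)/(n\lambda^2)+|m-\gamma|_*^2=o_P(1)$.
\end{proof}

\subsection{Comparison Weights}

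\begin{proposition}\label{prop-comp}
Let Assumptions~\ref{as-causal} and~\ref{as-bounded} hold and $s>d/2$. Suppose that $s<d$ or that $F$ is regular. For each $\delta\in(0,1/2)$, there are feasible weights $m^*\ge1/2$ such that, for large $n$,
\[
\big\|\,|m^*-\gamma|_n\big\|_{L^4}\le C\delta,\qquad\big\|\,\sn{\eta_z^*}{-s}\big\|_{L^4}\le C_\delta h^s .
\]
\end{proposition}

\begin{proof}[Proof when $s<d$]
We match polynomial moments cube by cube, and pass the mass that cannot be matched to the parent cube. Fix $z$, condition on the covariates, and rescale so that $\X\subset[0,1)^d$.

\emph{Step 1: the partition.} We use the adaptive partition of \citet{BS}. Let $r=Rh$, with $R\ge1$ a constant chosen below. Starting from $[0,1)^d$, split a dyadic cube $Q$ of side $\ell_Q$ containing $N_Q$ units whenever $N_Q\ell_Q^\nu>nr^{d+\nu}$. This produces a finite tree. At most $\min(\ell^{-d},\ell^\nu r^{-d-\nu})$ cubes of side $\ell$ are split. So the number $M_\ell$ of cubes of side $\ell$ in the tree satisfies
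\begin{equation}\label{eq-count}
M_\ell\le Cr^{-d}\min\{(\ell/r)^{-d},(\ell/r)^\nu\}.
\end{equation}

\emph{Step 2: discrepancies.} Define measures on the units by $\sa_i=(\gamma_i-1)\I(i\in I_z)$ and $\sbb_i=\I(i\notin I_z)$. They are bounded and have the common mean $1-e_z(X_i)\ge c$. Let
\[
D_Q=\max_S\{|\sa(S)-\sbb(S)|-\delta\sa(S)\}\ge0,
\]
where $S$ ranges over the sets $\{i:X_i\in Q,\ P(X_i)>0\}$, $P\in\cP$. By Sauer's lemma, there are at most $(1+N_Q)^C$ such sets. For each one, Hoeffding's inequality bounds the probability that the expression in braces exceeds $t$ by $2\exp\{-c(t+c\delta|S|)^2/|S|\}\le2e^{-c'\delta t}$. Hence $\|D_Q\|_{L^4}\le C_\delta\log(1+N_Q)$.

Since $s<d$, we can fix $\iota\in(0,1)$ with $\nu<d(1-\iota)/2$. Let $\Xi_\ell^2$ be the sum of $D_Q^2$ over the cubes of side $\ell$ in the tree. Then
$\|\Xi_\ell\|_{L^4}^2\le C_\delta\sum N_Q^\iota\le C_\delta n(M_\ell/n)^{1-\iota}$.
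Summing over dyadic $\ell$ with \eqref{eq-count} gives
\begin{equation}\label{eq-Xi}
\Big\|\sum_\ell\Xi_\ell\Big\|_{L^4}\le C_\delta\sqrt n\,R^{-d(1-\iota)/2},\qquad
\Big\|\sum_\ell\ell^\nu\Xi_\ell\Big\|_{L^4}\le C_\delta\sqrt n\,r^\nu .
\end{equation}
Choose $R$ so that the first bound is at most $\delta\sqrt n$.

\emph{Step 3: leaves.} Let $Q$ be a leaf, and restrict $\sa,\sbb$ to $Q$. We claim that there are measures
\[
(1-\delta)\sa\le\sa^1\le(1+\delta)\sa,\qquad0\le\sa^2\le(1-\delta)\sa,\qquad0\le\rho_Q\le\sbb,
\]
with $\sa^2$ and $\rho_Q$ of mass at most $D_Q$, such that $\sa_Q=\sa^1-\sa^2$ and $\sbb-\rho_Q$ agree on $\cP$. The functionals $\sa_Q-\sbb+\rho_Q$ on $\cP$ form a compact convex set. By separation, it suffices to find, for each $P$, one that is nonnegative at $P$.

Take $\sa^1=(1+\delta)\sa$ on $\{P>0\}$ and $\sa^1=(1-\delta)\sa$ elsewhere. Let $\rho_Q$ take up to $D_Q$ of the mass of $\sbb$ on $\{P>0\}$, starting from the largest values of $P$. Let $\sa^2$ take up to $D_Q$ of the mass of $\sa^1$ on $\{P<0\}$, starting from the smallest values. By the definition of $D_Q$, for every $t>0$,
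\[
\sa_Q\{P>t\}\ge(\sbb-\rho_Q)\{P>t\},\qquad\sa_Q\{P<-t\}\le(\sbb-\rho_Q)\{P<-t\}.
\]
Integrating in $t$ proves the claim.

\emph{Step 4: split cubes.} Working upward, let $\bar\rho_Q\le\sbb$ be the sum of $\rho_{Q'}$ over the children $Q'$ of $Q$. We claim that there are $0\le\rho_Q\le\bar\rho_Q$ of mass at most $D_Q$, and a measure $\sa_Q\ge0$ on the units of $I_z$ in $Q$, such that $\sa_Q$ and $\bar\rho_Q-\rho_Q$ agree on $\cP$.

Otherwise, separate the compact convex set of functionals $\bar\rho_Q-\rho_Q$ from the finitely generated cone of functionals $\sa_Q$. This gives a $P\in\cP$ that is nonnegative at these units and has $(\bar\rho_Q-\rho_Q)(P)<0$ for every allowed $\rho_Q$. But $S=\{P<0\}\cap Q$ has $\sa(S)=0$, so $\sbb(S)\le D_Q$. The restriction of $\bar\rho_Q$ to $S$ is therefore allowed, a contradiction. Since $1\in\cP$, the mass of $\sa_Q$ is at most $\sum_{Q'}D_{Q'}$.

\emph{Step 5: assembly.} On $I_z$, put $m^*=1+\sum_Q\sa_Q$, and add the mass of $\rho_{\rm root}$ to any one unit. Then $m^*\ge1$ and $\sum_{I_z}m_i^*=n$. The Euclidean norm of $m^*-\gamma$ on $I_z$ is at most $C\delta\sqrt n+C\sum_\ell\Xi_\ell$, which proves the first bound.

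The measure $n\eta_z^*$ is the sum of the following terms: $\sa_Q-\sbb|_Q+\rho_Q$ for each leaf; $\sa_Q-\bar\rho_Q+\rho_Q$ for each split cube; and a root term of total variation at most $2\Xi_1$. All but the last annihilate $\cP$. The leaves are disjoint, there are at most $Cr^{-d}$ of them, and each has $N_Q\ell_Q^\nu\le nr^{d+\nu}$. Apply (S1) and Cauchy--Schwarz, once over the leaves and once for each generation of split cubes, to get
\[
n\sn{\eta_z^*}{-s}\le Cnr^{d+\nu}r^{-d/2}+C\sum_\ell\ell^\nu\Xi_\ell .
\]
By \eqref{eq-Xi} and $r^{d/2}\ge n^{-1/2}$, the right side has $L^4$ norm at most $C_\delta nr^s$.
\end{proof}

\begin{proof}[Proof when $F$ is regular]
The space $\X$ is doubling, so it has a system of dyadic cells \citep{Christ,HK}. That is, for some $\vartheta\in(0,1)$ there are nested Borel partitions of $\X$, beginning with $\{\X\}$, in which a cell $Q$ of level $k$ contains a relative ball of radius $c\ell_k$ and lies in a concentric ball $B_Q$ of radius $C\ell_k$, where $\ell_k=\vartheta^k$. Thus $F(Q)\asymp\ell_k^d$, each cell has boundedly many children, and the balls of one level have bounded overlap.

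Let $\Phi_Q$ be a basis of $\cP$ that is orthonormal for $F(\cdot\mid Q)$ and has first element $1$. It is bounded on $B_Q$, uniformly in $Q$. This follows because $f$ is bounded and the set $\{|P|\le t\sup_{B_Q}|P|\}$ occupies a fraction of $B_Q$ that vanishes with $t$, uniformly in $P\ne0$. Define
\[
G=\frac1{nF(Q)}\sum_{X_i\in Q}\Phi_Q\Phi_Q^\top(X_i),\qquad
G_z=\frac1{nF(Q)}\sum_{i\in I_z,\,X_i\in Q}\gamma_i\,\Phi_Q\Phi_Q^\top(X_i).
\]
Call $Q$ \emph{good} if $G,G_0,G_1$ are all within $c\delta$ of the identity, for a small constant $c$. By Bernstein's inequality, $Q$ is bad with probability at most $C\exp(-c_\delta n\ell_k^d)$.

On a good cell, let $v$ be the first column of $G_z^{-1}(G-G_z)$. The weights $m_i^*=\gamma_i\{1+v^\top\Phi_Q(X_i)\}$, $i\in I_z$, satisfy $|m_i^*/\gamma_i-1|\le\delta$. They make $\eta_z^*|_Q$ annihilate $\cP$, with total variation at most $CF(Q)$.

If $\X$ is bad, which has exponentially small probability, use $m_i^*=n/n_{Z_i}$. Otherwise, starting from $\X$, split a cell whenever all its children are good. This terminates because a good cell has $1\le N_Q\le2nF(Q)$. Use the above weights on each leaf.

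Let $p_k$ be the total $F$-mass of the leaves of level $k$. Every leaf has a bad child, so $\E p_k\le C\exp(-c_\delta n\ell_k^d)$. By (S1), $\sn{\eta_z^*}{-s}\le C\sum_k\ell_k^sp_k^{1/2}$. Since $p_k\le1$, this has $L^4$ norm at most $C\sum_k\ell_k^s\exp(-c_\delta n\ell_k^d/4)\le C_\delta h^s$.
\end{proof}

\subsection{Stability of the Weights}

The following use of nonnegativity is in the spirit of the interpolation inequalities of \citet{CO}.

\begin{lemma}\label{lem-stable}
Under Assumptions~\ref{as-causal}--\ref{as-design}, for every sequence $\lambda\ge0$,
\[
\big\|\,\sn{\eta_z}{-s}\big\|_{L^4}\le Ch^s(1+\kappa_n)^{1/2},\qquad\big\|\,|m|_n\big\|_{L^4}\le C .
\]
If $\kappa_n$ is bounded, then also
\begin{equation}\label{eq-UI}
\lim_{M\to\infty}\limsup_{n\to\infty}\E\,\frac1n\sum_im_i^2\,\I(m_i>M)=0 .
\end{equation}
\end{lemma}
\begin{proof}
Compare $m$ with the weights of Proposition~\ref{prop-comp} for $\delta=1/4$, using (S4). This gives the first bound. When $\kappa_n\ge1$, it also gives $\||m|_*\|_{L^4}\le C$. The second bound follows in that case, because $|m|_n\le C|m|_*$ outside an event of exponentially small probability, and $|m|_n^2\le2n$ always.

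Now let $\kappa_n$ be bounded. Take a grid of cubes $Q$ of side $r=Rh\le1$, with $R\ge1$. Let $\phi_Q$ be rescaled translates of a smooth function, with $\I_Q\le\phi_Q\le\I_{3Q}$. Since $m\ge0$,
\[
\sum_{i\in I_z,\,X_i\in Q}m_i\le N_{3Q}+n|\eta_z(\phi_Q)|,
\]
where $N_{3Q}$ counts the units in $3Q$. By (S3) and duality, $\sum_Q\eta_z(\phi_Q)^2\le Cr^{d-2s}\sn{\eta_z}{-s}^2$. Hence, for $M\ge0$,
\[
\frac1n\sum_{I_z}m_i^2\,\I(m_i>M)\le\frac4n\sum_QN_{3Q}^2\,\I(N_{3Q}>M/2)+CR^{d-2s}h^{-2s}\sn{\eta_z}{-s}^2 .
\]
Only $O(n)$ of the cubes $3Q$ meet $\X$, and each $N_{3Q}$ is binomial with mean at most $CR^d$. Taking $R=1$ and $M=0$ gives the second bound. Letting $n$, then $M$, then $R$ tend to infinity gives \eqref{eq-UI}, because $2s>d$.
\end{proof}

\subsection{A Law of Large Numbers for the Weights}

\begin{proposition}\label{prop-lln}
Let Assumptions~\ref{as-causal}--\ref{as-design} hold and $\kappa_n\to\kappa<\infty$. For bounded measurable $g$ and bounded Lipschitz $\Psi$, the average
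\[
S_n=\frac1n\sum_{i\in I_z}g(X_i)\Psi(m_i)
\]
converges in probability to a constant that depends on $(\lambda_n)$ only through $\kappa$.
\end{proposition}

The minimizer is almost surely unique here, since the $X_i$ are distinct. We show that the weights near a typical point are nearly determined by the nearby units. The final step is the usual argument for locally determined functionals \citep{PY}.

\begin{proof}
\emph{Step 1: the potential.} For $i\in I_z$, let $\xi_i=h^{-2s}u_z(X_i)+\kappa_n\pi_z^2m_i$. By \eqref{eq-kkt}, $\xi_i\ge0$ and $\xi_im_i=0$. With $m^*\ge1/2$ from Proposition~\ref{prop-comp}, Lemma~\ref{lem-stable} gives
\[
\frac1{2n}\sum_i\xi_i\le\frac1n\sum_i(m_i^*-m_i)\xi_i\le h^{-2s}\sum_z(\eta_z^*-\eta_z)(u_z)+\kappa_n|m|_n|m^*|_n=O_P(1).
\]
Therefore
\begin{equation}\label{eq-uL1}
\frac1n\sum_{I_z}|u_z(X_i)|=O_P(h^{2s}).
\end{equation}

Let $a_0=(2\pi)^da$ and $\delta>0$. Splitting the Fourier integral at a large radius, and using Assumption~\ref{as-tail} and (S4), we can write $\mathcal K\eta=a_0\Lambda^{-1}\eta+g_1+g_2$. Here $\sn{g_1}s\le\delta\sn\eta{-s}$, and each derivative of $g_2$, including $g_2$ itself, is locally bounded by $C_\delta\sn\eta{-s}$. In particular $\sup_\X|\mathcal K\eta_z|=O_P(h^s)$, and then \eqref{eq-uL1} gives $c_z=O_P(h^s)$.

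Fix $\zeta\in C_c^\infty$ equal to one near $\X$, and put
\[
v_z=\zeta u_z,\qquad q_z=a_0(\sM\eta)_z-\cL v_z .
\]
Then $\sn{v_z}s=O_P(h^s)$. By (S2) and $\zeta\eta_z=\eta_z$, the distribution $q_z$ is the sum of a term with $\Sob{-s}$ norm at most $C\delta\max_{z'}\sn{\eta_{z'}}{-s}$ and a term with $\Sob{1-s}$ norm $O_P(h^s)$. As $\delta$ is arbitrary, for any $r\to0$,
\begin{equation}\label{eq-q}
\int|\widehat q_z(t)|^2(r^{-2}+\|t\|^2)^{-s}dt=o_P(h^{2s}).
\end{equation}

\emph{Step 2: rescaling.} Let $x$ be uniform on $\X_+=\{f>0\}\cap\X$, independently of the data. For a constant $R\ge1$, put $r=Rh$, $y_i=(X_i-x)/r$, and
\begin{gather*}
V_z(y)=(hr)^{-s}v_z(x+ry),\qquad G_z(y)=R^sq_z(x+ry),\\
H_z=R^{s-d}\sum_i\{m_i\I(i\in I_z)-1\}\delta_{y_i}.
\end{gather*}
Then $a_0\sM H=\cL V+G$, and $R^sV_z(y_i)=\xi_i-\kappa_n\pi_z^2m_i$ for $i\in I_z$.

Let $B_\rho$ be the ball of radius $\rho$ about the origin. Fix $\chi\in C_c^\infty(B_2)$ equal to one on $B_{3/2}$. Write $\E_x$ for the average over $x$ alone. Fubini's theorem, \eqref{eq-uL1}, (S2) and \eqref{eq-q} give
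\begin{equation}\label{eq-local}
\begin{aligned}
\E_x|V_z|_{s,B_\rho}^2&\le\rho^dO_P(1),&
\E_xR^{-d}\sum_{i\in I_z,\,y_i\in B_\rho}|V_z(y_i)|&\le\rho^dR^{-s}O_P(1),\\
\E_x\sn{\chi G_z}{-s}^2&=o_P(1),&
\E_xR^{-d}\sum_{y_i\in B_2}m_i^2&\le O_P(1).
\end{aligned}
\end{equation}
The $O_P(1)$ terms do not depend on $R$ or $\rho$, and the $o_P(1)$ is for fixed $R$. We call a quantity \emph{negligible} if it tends to zero in probability when $n\to\infty$ and then $R\to\infty$. We use \emph{tight} in the same iterated sense.

Almost every $x$ is a Lebesgue point of $fe_0$ and $fe_1$. At such a point, for fixed $R$ and $\rho$, the labeled configuration $\{(y_i,Z_i):y_i\in B_\rho\}$ converges in total variation to a Poisson process with intensities $R^df(x)e_z(x)$. The configurations at two distinct such points converge jointly to independent processes.

\emph{Step 3: the rescaled potential is small.} Fix $\rho$. For every $\delta>0$ there is $\delta'>0$ such that
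\[
\sup_{B_\rho}|\varphi|\le\delta|\varphi|_{s,B_\rho}+2\sup_S|\varphi|
\]
for all $\varphi\in\Sob s$ and all $\delta'$-dense sets $S\subset B_\rho$. Otherwise, counterexamples normalized to have supremum one would be precompact in $C(\overline{B_\rho})$, while being at most $1/2$ on increasingly dense sets.

By \eqref{eq-local}, the number of $i\in I_z$ with $y_i\in B_\rho$ and $|V_z(y_i)|>R^{-s/2}$ is negligible after division by $R^d$. By the Poisson limit, each fixed open subset of $B_\rho$ contains of order $R^df(x)$ points of $I_z$. So the remaining points are $\delta'$-dense with probability tending to one. Since $|V_z|_{s,B_\rho}$ is tight, $\sup_{B_\rho}|V_z|$ is negligible.

To control $V_z$ far away, put $A_j=\sup_{B_{2^j}}|V_z|$ and $O_j=2^{j\nu}|V_z|_{s,B_{2^j}}$. Telescope the polynomial approximations from (S1) on successive balls. Since their degree is less than $s$, for $j\ge J$ we obtain
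\[
A_j\le C2^{(j-J)s}A_J+C\sum_{k=J}^j2^{(j-k)s}O_k .
\]
It follows that
\begin{equation}\label{eq-tailV}
\int|V_z(y)|(1+\|y\|)^{-d-2s}dy\le CA_J+C\sum_{k\ge J}2^{-2ks}O_k .
\end{equation}
By \eqref{eq-local}, the last sum has $\E_x$-mean at most $2^{-Js}O_P(1)$. As $J$ is arbitrary, the left side of \eqref{eq-tailV} is negligible.

\emph{Step 4: a local equation.} Let $W=\widetilde\chi V$, where $\widetilde\chi\in C_c^\infty(B_4)$ equals one on $B_3$. By Step 3, $\sn Ws$ is tight and $\sn W0$ is negligible. By interpolation, $\sn W{s-1}$ is negligible. We have
\begin{equation}\label{eq-loceq}
a_0\sM\chi H=\Lambda(\chi V)+\mathsf r,\qquad
\mathsf r=\chi G+\chi\cL(V-W)+(\chi\cL-\Lambda\chi)W .
\end{equation}
Each term of $\mathsf r$ is negligible in $\Sob{-s}$. For the first, use \eqref{eq-local}. For the second, use \eqref{eq-tailV} and the fact that, off the diagonal, $\cL$ has a kernel bounded by $C\|y-y'\|^{-d-2s}$. For the third, use (S2).

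\emph{Step 5: comparing two samples.} Take two samples, of sizes $n$ and $n'$, with the same $x$ and $R$. Primes refer to the second sample. Given $x$, couple their labeled configurations $\Pi,\Pi'$ in $B_2$ maximally. Then complete the two samples conditionally independently. By Step 2, $\Pr(\Pi=\Pi')\to1$ as $n,n'\to\infty$. On this event, give the common points the same indices, and set $D=\chi(H-H')$.

Complementarity gives $(m_i-m_i')(\xi_i-\xi_i')\le0$. Hence
\begin{align*}
\sum_zD_z\{\chi(V_z-V_z')\}
&=R^{-d}\sum_i\chi(y_i)^2(m_i-m_i')\big(\xi_i-\xi_i'-\kappa_n\pi_{Z_i}^2m_i+\kappa_{n'}\pi_{Z_i}'^2m_i'\big)\\
&\le C\max_z|\kappa_n\pi_z^2-\kappa_{n'}\pi_z'^2|\;R^{-d}\sum_{y_i\in B_2}m_i'|m_i-m_i'| .
\end{align*}
The last bound is negligible by \eqref{eq-local}. By \eqref{eq-loceq}, the left side equals $\langle D,a_0\sM D-\mathsf r+\mathsf r'\rangle_{(-s)}$. This is at least $a_0\sn D{-s}^2-\sn D{-s}\sn{\mathsf r-\mathsf r'}{-s}$. Thus $\sn D{-s}$ is negligible.

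Call $y_i\in B_1$ \emph{isolated} if no other point lies within distance $\delta/R$ of it. Test $D_z$ against a sum of disjoint bumps of radius $\delta/(2R)$ and heights $m_i-m_i'$, centered at the isolated points of $I_z$. By (S3),
\[
R^{-d}\sum_{i\in I_z\text{ isolated}}(m_i-m_i')^2\le C\delta^{d-2s}\sn D{-s}^2 .
\]
The expected number of other points in $B_1$ is at most $CR^d\delta^d$. Define
\[
T_n(x)=\frac1{|B_1|R^d}\sum_{i\in I_z,\,y_i\in B_1}\Psi(m_i).
\]
Since $\delta$ is arbitrary, $T_n(x)-T'_{n'}(x)$ is negligible. The variables $T_n(x)$ are bounded in $L^4$, uniformly in $n$, $R$ and $x$. Therefore
\begin{equation}\label{eq-cauchy}
\lim_{R\to\infty}\limsup_{n,n'\to\infty}\E|T_n(x)-T'_{n'}(x)|=0 .
\end{equation}

\emph{Step 6: conclusion.} Let $t_n(x)=\E\{T_n(x)\mid x,\Pi\}$. When $n'=n$, the two samples are conditionally i.i.d.\ given $(x,\Pi)$. By Jensen's inequality and \eqref{eq-cauchy}, $\lim_R\limsup_n\E|T_n(x)-t_n(x)|=0$.

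Fix $R$. The joint Poisson limit and the $L^4$ bound show that $\mathrm{Cov}\{t_n(x_1),t_n(x_2)\}\to0$ for almost every pair $(x_1,x_2)$. So the variance of $\int_{\X_+}g\,t_n\,dx$ tends to zero. Moreover,
\[
\int_{\X_+}g\,T_n\,dx=\frac1n\sum_{I_z}g_r(X_i)\Psi(m_i),
\]
where $g_r$ is the average of $g\I_{\X_+}$ over balls of radius $r$. Since $g_r\to g$ in $L_1(F)$, this differs from $S_n$ by $o(1)$ in mean. Letting $R\to\infty$ gives $\E|S_n-\E S_n|\to0$, and \eqref{eq-cauchy} shows that $\E S_n$ is Cauchy. Interlacing two penalty sequences with the same $\kappa$ shows that they have the same limit.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm-main} and~\ref{thm-general} and the Corollaries}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
\emph{Part (i).} The bound on $w$ follows from $w\le m$ and Lemma~\ref{lem-stable}. The last two terms of \eqref{eq-dec} then have second moment $O(n^{-1})$.

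For the remaining terms, we split $\mu_z$ by frequency, as in the analysis of misspecified quadrature by \citet{KSF}. Let $b=n^{-1/(2\beta)}\ge h$. Assumption~\ref{as-mu} and Lemma~\ref{lem-stable} give $\|\sn{\eta_z}{-s}\|_{L^4}\le Cb^s$. Write $\mu_z=\mu^{\rm lo}+\mu^{\rm hi}$, where $\mu^{\rm lo}$ carries the frequencies $\|t\|\le1/b$. Then
\[
|\eta_z(\mu_z)|\le\sn{\eta_z}{-s}\sn{\mu^{\rm lo}}s+(1+|m|_n)\,F_n\{(\mu^{\rm hi})^2\}^{1/2}.
\]
We have $b^s\sn{\mu^{\rm lo}}s=O(b^\beta)$, and dominated convergence improves this to $o(b^\beta)$ if $\beta<s$. Since $f$ is bounded and $\Sob{d/4}\subset L_4(\R^d)$,
\[
\E\big[F_n\{(\mu^{\rm hi})^2\}^2\big]\le C\sn{\mu^{\rm hi}}0^4+Cn^{-1}\sn{\mu^{\rm hi}}{d/4}^4=o(b^{4\beta}).
\]
As $b^\beta=n^{-1/2}$, we obtain $\E\{\eta_z(\mu_z)^2\}=O(n^{-1})$, which proves (i). When $\beta<s$, we obtain
\begin{equation}\label{eq-bias}
\eta_z(\mu_z)=o_P(n^{-1/2}).
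\end{equation}

\emph{The case $\kappa=\infty$.} Here $h^{2s}=o(n\lambda^2)$. So Proposition~\ref{prop-comp}, with $\delta\to0$ slowly, verifies the hypothesis of Lemma~\ref{lem-oracle}. The conclusion $\cE(m)=o_P(n^{-1})$ extends \eqref{eq-bias} to $\beta=s$. The conclusion $|m-\gamma|_n=o_P(1)$ allows us to replace $m_i$ by $\gamma_i$ in \eqref{eq-dec}, by a conditional Chebyshev inequality. This is \eqref{eq-eff}.

\emph{The case $\kappa<\infty$.} Now $\sn{\eta_z}{-s}=O_P(h^s)=o_P(n^{-1/2})$, so \eqref{eq-bias} again holds for $\beta=s$. Write $\sigma_i^2=\sigma_{Z_i}^2(X_i)$. By Proposition~\ref{prop-lln} and \eqref{eq-UI}, $n^{-1}\sum m_i^2\sigma_i^2$ converges in probability to a constant. By Lemma~\ref{lem-weak}, this constant is $\E(\gamma_1^2\sigma^2_{Z_1}(X_1))+\Gamma_\kappa$, where $\Gamma_\kappa$ is the limit in probability of $n^{-1}\sum(m_i-\gamma_i)^2\sigma_i^2$.

Given $\mathcal D=(Z_i,X_i)_{i\le n}$, the variables $m_i\varepsilon_i$ are independent and centered. For any $t,M>0$, their Lindeberg sum is at most
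\[
\frac Cn\sum_im_i^2\,\I(m_i>M)+\frac{M^2}n\sum_i\E\{\varepsilon_i^2\,\I(M|\varepsilon_i|>t\sqrt n)\mid\mathcal D\}.
\]
This vanishes in probability as $n\to\infty$ and then $M\to\infty$. So the conditional law of $n^{-1/2}\sum(2Z_i-1)m_i\varepsilon_i$ converges in probability to a fixed normal law. The term $\sqrt n(F_n-F)(\mu_1-\mu_0)$ is $\mathcal D$-measurable and asymptotically normal. Multiplying characteristic functions proves (ii).

\emph{Positivity of $\Gamma_\kappa$.} Let $\kappa<\infty$, and suppose that $\sigma_z^2\ge c$ and $f\ge c$ on a set $S$ of positive Lebesgue measure. Take $0\le\phi\in C_c^\infty$ with integral one. Put $r=Rh$, $\phi_x=\phi((\cdot-x)/r)$, and
\[
U(x)=\sum_i\{\gamma_i\I(i\in I_z)-1\}\phi_x(X_i).
\]
This is a sum of centered i.i.d.\ terms. For almost every $x\in S$ and large $n$, it has $\E U^2\ge cR^d$ and $\E U^4\le CR^{2d}$. By the inequalities of H\"older and Fatou,
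\[
\liminf_n\int_S\E|U(x)|\,dx\ge cR^{d/2}.
\]
On the other hand, Plancherel's theorem gives $\int\eta_z(\phi_x)^2dx\le Cr^{2d-2s}\sn{\eta_z}{-s}^2$. With Lemma~\ref{lem-stable},
\[
\int_S\E|n\eta_z(\phi_x)|\,dx\le CR^{d-s}.
\]
Since $d-s<d/2$, we can fix $R$ so that $\int_S\E|n\eta_z(\phi_x)-U(x)|\,dx$ stays bounded away from zero. This integral is at most
\[
R^d\,\E\,\frac1n\sum_{I_z}|m_i-\gamma_i|\,\psi_r(X_i),\qquad\psi_r=r^{-d}\int_S\phi_x\,dx,
\]
and $\psi_r\to\I_S$ in $L_2(F)$. If $\Gamma_\kappa=0$, then $n^{-1}\sum_{I_z}|m_i-\gamma_i|\I_S(X_i)$ tends to zero in probability. It is bounded, so it also tends to zero in mean. Together with $\E|m|_n^2\le C$, this forces the last display to vanish, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
Since $|\eta_z(\mu_z)|\le C\cE(m)^{1/2}$, it suffices, as in the case $\kappa=\infty$ above, to verify the hypothesis of Lemma~\ref{lem-oracle}. For (ii), this follows from Proposition~\ref{prop-comp} and (S4).

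For (i), regard $\Phi(x)=(e^{-\sqrt{-1}t^\top x}-\widehat F(t))_t$ as an element of the real Hilbert space $L_2(\omega)$. It is bounded on $\X$, and $\|\eta\|_\omega=\|\eta(\Phi)\|$ for measures of mass zero. Let $\phi=(1,\phi_1,\dots,\phi_k)^\top$ collect the constant and the first $k$ standardized principal components of $\Phi(X)$, or all of them if there are fewer. Let $\Phi^\perp$ be the residual. Then $\phi$ is bounded and orthonormal in $L_2(F)$, each coordinate of $\phi$ is orthogonal to $\Phi^\perp$, and $F(\|\Phi^\perp\|^2)\to0$ as $k\to\infty$.

On $I_z$, put $m_i^*=\gamma_i\{1+v^\top\phi(X_i)\}$, with $v$ chosen so that $\eta_z^*(\phi)=0$. For fixed $k$, we have $v=O_P(n^{-1/2})$. So these weights are feasible with probability tending to one, and $|m^*-\gamma|_n=o_P(1)$. By orthogonality and the law of large numbers,
\[
\eta_z^*(\Phi)=\eta_z^*(\Phi^\perp)=\frac1n\sum_i\{\gamma_i\I(i\in I_z)-1\}\Phi^\perp(X_i)+o_P(n^{-1/2}).
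\]
The average has mean squared norm at most $CF(\|\Phi^\perp\|^2)/n$. Letting $k\to\infty$ slowly gives weights with $|m^*-\gamma|_n=o_P(1)$ and $n\cE(m^*)=o_P(1)$. Hence $n\cE(m^*)=o_P(a_n^2)$ for some positive $a_n\to0$. Take $\underline\lambda_n=a_n/n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-inf}]
In every case, $n^{-1}\sum m_i^2\I(m_i>M)$ vanishes in probability as $n\to\infty$ and then $M\to\infty$. This follows from \eqref{eq-UI} or from $|m-\gamma|_n=o_P(1)$. Truncating $m_i$ gives $n^{-1}\sum m_i^2(\widehat\mu_{Z_i}-\mu_{Z_i})^2(X_i)=o_P(1)$. Truncating both $m_i$ and $\varepsilon_i^2$, and conditioning on $\mathcal D$, gives $n^{-1}\sum m_i^2(\varepsilon_i^2-\sigma_i^2)=o_P(1)$. Cauchy--Schwarz now yields $\widehat V\to V$. The last claim is Theorem~2.1 of \citet{PR}, which gives asymptotically exact subsampling intervals for i.i.d.\ data whenever $\sqrt n(\widehat\tau-\tau)$ has a continuous limit law, $k\to\infty$ and $k/n\to0$.
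\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-late}]
The proof of Theorem~\ref{thm-main} concerns the functional $\tau[\cdot]$ of the observed data, and the weights do not depend on the outcome. The error equals $\htau[Y-\tau_{\rm LATE}A]/\htau[A]$. Apply the theorem to the numerator and the denominator, and use Slutsky's lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-counter}}

Here $\tau=0$, and given $\mathcal D$ the estimator is centered normal with variance $n^{-2}\sum m_i^2$.

\begin{proof}[Proof of part (i)]
Let $\mathcal H$ be the reproducing kernel Hilbert space of $e^{-(x-x')^2/2}$. Each $g\in\mathcal H$ satisfies $|g^{(k)}|\le2^{k/2}\sqrt{k!}\,\|g\|_{\mathcal H}$. So polynomial interpolation of $g$ at any $k$ points of $[-1,1]$ has uniform error on $[-1,1]$ at most
\begin{equation}\label{eq-G1}
3^k\|g\|_{\mathcal H}/\sqrt{k!}\,.
\end{equation}
The functions $x^je^{-x^2/2}/\sqrt{j!}$ are orthonormal in $\mathcal H$. So for a polynomial $P$ of degree at most $k$,
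\begin{equation}\label{eq-G2}
\|Pe^{-x^2/2}\|_{\mathcal H}\le C^k\sqrt{k!}\,\sup_{[-1,1]}|P| .
\end{equation}

\emph{The weights are sparse.} Suppose that each group has at least $k$ positive weights. By \eqref{eq-kkt}, each $u_z$ has $k$ distinct zeros. It is a constant plus an element of $\mathcal H$ of norm at most $C\cE(m)^{1/2}$. Also $\cE(m)=\sum_z\eta_z(u_z)=-\sum_zF_n(u_z)$. Therefore \eqref{eq-G1} gives
\begin{equation}\label{eq-up}
\cE(m)^{1/2}\le C3^k/\sqrt{k!}\,.
\end{equation}

Let $x_1>x_2$ be the two largest covariates. The two smallest angles, multiplied by $n^{1/(1+b)}$, converge in law to a pair with distinct coordinates. So with probability tending to one, $x_2\ge0$ and $x_1-x_2\ge n^{-2/(1+b)}/\log n$. Let $P$ be the Chebyshev polynomial of $[-1,x_2]$ of degree $j=\lceil n^{1/(1+b)}\log^2n\rceil$. Then $|P|\le1$ on $[-1,x_2]$ and $|P|\le C^j$ on $[-1,1]$. For large $n$,
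\[
P(x_1)\ge\tfrac12(1+\sqrt{x_1-x_2})^j\ge6n .
\]
For the group $z$ that does not contain $x_1$, it follows that $|\eta_z(Pe^{-x^2/2})|\ge1$. By \eqref{eq-G2}, $\cE(m)^{1/2}\ge C^{-j}/\sqrt{j!}$. For large $n$, this contradicts \eqref{eq-up} with $k=2j$. Hence some group has fewer than $2j$ positive weights, and $n^{-2}\sum m_i^2\ge1/(2j)$.

\emph{The largest weight when $b=1/9$.} Let $k=\lfloor n^{3/4}\rfloor$. Divide $[0,\pi]$ into $\lceil n^{7/8}\rceil$ equal intervals $J$, and identify $F$ and $F_n$ with the corresponding laws of the angle. Each $F(J)$ is at least $cn^{-35/36}$. By Chernoff's bound and the Borel--Cantelli lemma, almost surely for large $n$, each $J$ contains both groups and $F(J)/2\le F_n(J)\le2F(J)$.

Let $P$ have degree at most $k$, and put $T=P(\cos\cdot)$. The inequalities of Nikolskii and Bernstein give $\sup|T|\le Ck\int|T|$ and $\int|T'|\le k\int|T|$. By the first, at least half of $\int|T|$ comes from $\{\sin\vartheta\ge c/k\}$, so $\int|T|\le Ck^bF(|P|)$. By the second,
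\[
\sum_JF(J)\,\mathrm{osc}_JT\le Cn^{-7/8}k^{10/9}F(|P|)=o(1)F(|P|),
\]
uniformly in $P$. This has two consequences for large $n$. First, $F_n(|P|)\le3F(|P|)$. Second, if $P\ge0$ at all units of $I_z$, then $\inf_JT\ge\sup_J|T|-2\,\mathrm{osc}_JT$ for each $J$, and hence $F_n(P)\ge0$.

By Farkas' lemma, each group therefore carries nonnegative weights that reproduce $F_n$ on polynomials of degree at most $k$. By \eqref{eq-G1} and optimality, \eqref{eq-up} holds for this $k$.

Finally, fix $i\in I_z$ and write $X_i=\cos\vartheta_i$. Let $K$ be the Fej\'er kernel of degree $\lfloor k/2\rfloor$, normalized by $K(0)=1$, and define $P(\cos\vartheta)=K(\vartheta-\vartheta_i)+K(\vartheta+\vartheta_i)$. Then $0\le P\le2$ on $[-1,1]$, $P(X_i)\ge1$, and $F(P)\le C/k$. By \eqref{eq-G2} and \eqref{eq-up},
\[
e^{-1/2}\frac{m_i}n\le F_n(P)+|\eta_z(Pe^{-x^2/2})|\le\frac Ck+C^k\sqrt{\frac{\lfloor k/2\rfloor!}{k!}}\le\frac{C'}k .
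\]
Thus $w_i\le m_i\le Cn^{1/4}$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Since $s>d/2+1$, the space $\Sob s$ embeds in the H\"older space $C^{1+\iota}$ for some $\iota\in(0,1)$. Let $N_j=2^{2^{j+1}}$. On the first coordinate axis, place mass $1/N_j$ at each of two points $a_j$ and $b_j=N_ja_j/8$, for $j\ge1$, and put the remaining mass at the origin.

Choose the positions recursively. First take $g_j\in C_c^\infty$ that vanishes at all earlier $a_k,b_k$ and equals the first coordinate near the origin. Then take $b_j>0$ inside that neighborhood, so small that $b_j^\iota\sn{g_j}s\le1/j$.

At sample size $n=N_j$, the following event has probability bounded away from zero:
\begin{itemize}
\item there is exactly one unit at $a_j$, and it is treated;
\item there is exactly one unit at $b_j$, and it is a control;
\item no later atom is occupied, and each earlier atom contains both groups;
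\item the origin contains both groups and at least $n/4$ units.
\end{itemize}
On this event, there are feasible weights with
\[
n\eta_1^*=\frac n8(\delta_{a_j}-\delta_0)-(\delta_{b_j}-\delta_0),\qquad\eta_0^*=-\frac8n\eta_1^* .
\]
These measures annihilate affine functions, so $n\sn{\eta_z^*}{-s}\le Cb_j^{1+\iota}$. By optimality and (S4), the same bound holds for any minimizer. If $m_i$ is the weight of the unit at $a_j$, then
\[
|(m_i-1)a_j-b_j|=n|\eta_1(g_j)|\le Cb_j/j .
\]
So $m_i\ge n/16$ for large $j$. The conditional variance of $\htau$ is then at least $1/256$, and $\htau$ is inconsistent.
\end{proof}

\end{document}
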